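# Exact Run Time Statistics for Problems with Extremal Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We transform extremal dynamics with quenched disorder into a stochastic process with memory, exactly and at polynomial cost. The existing transformation, the Run Time Statistics, neglects the correlations between the quenched variables. For Invasion Percolation we show that these correlations are encoded in a list of pairs of integers, from which the growth probabilities follow by one-dimensional integrals. The same construction locates the self-organized threshold, with an error bound valid for every history, and gives avalanche weights in closed form. We prove that on $\mathbb Z^d$ the factorized scheme remains wrong at a positive fraction of the steps. A second recursion covers all extremal models in which variables never re-enter the competition, including the Bak–Sneppen model. If re-entry is allowed, the problem is #P-hard.

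PACS numbers: 02.50.-r; 05.40.-a; 05.65.+b

In an extremal model the smallest of a set of quenched random numbers decides where the next event occurs. Invasion Percolation (IP) [1], the Sneppen interface [2] and the Bak–Sneppen model [3] are standard examples of the self-organized criticality produced by this rule [4]. To treat them as growth processes one needs the probability of the next event given the previous ones, with the disorder integrated out. This is difficult because every event compares all the active variables and so correlates them.

In this letter we compute that probability exactly. We work first with IP, where the answer is simplest, and then with the general case.

The idea of trading quenched disorder for memory goes back to Pietronero and Schneider [5] and to Marsili's Run Time Statistics (RTS) [6]. Gabrielli, Cafiero, Marsili and Pietronero [7] built on it a theory of self-organization, avalanches and exponents, and the method was also applied to the Bak–Sneppen model [8]. RTS treats the active variables as independent. This approximation was discussed in [9], and Balboni [10] showed explicitly that independence fails. His exact master equation for $L$ sites acts on $L!$ functions of $L$ variables. Exact solutions are known for random neighbours [11] and for a queue of two tasks [12]. It is also known that the variables become independent if one conditions on the selected *values* [4,13]. To our knowledge, no tractable exact rule given only the selected *sites* has been available. Our results are:

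- An exact quenched-stochastic transformation for IP, Eqs. (4)–(6).
- A description of the histogram valid for every history, Eq. (8).
- Exact local growth rules and avalanche weights, Eq. (11).
- A proof that the error of RTS persists at large times, Eq. (12).
- A polynomial-time solution for general extremal models, Eq. (16).

Let us first fix the class of models. The variables $x_i$ are independent and uniform on $[0,1]$. At step $s$ a finite nonempty set of them is *active*. The smallest one, labelled $e_s$, is selected and leaves this set. Others may be discarded, and *fresh* variables, never active before, may be added. These changes depend only on the history $H_s=(e_1,\dots,e_s)$, and possibly on auxiliary randomness independent of the $x_i$, which we hold fixed.

A variable is *born* at the first step in which it competes, and its *age* is the number of steps elapsed since. The *survivors* of a step are the variables that compete in it and stay active. Until the last part of the letter we assume that nothing is discarded. This holds for bond IP, where the active bonds are the uninvaded ones with at least one end in the cluster. It also holds for site and directed IP.

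RTS assigns to each active variable a density $p_i$, uniform at birth, with tail $S_i(x)=\int_x^1p_i$. It selects variable $k$ with probability

$$q_k=\int_0^1p_k(y)\prod_{i\ne k}S_i(y)\,dy. \tag{1}$$

Writing $m(y)$ for the integrand divided by $q_k$, it then updates the survivors by

$$p_i(x)\to p_i(x)\int_0^x\frac{m(y)}{S_i(y)}dy,\qquad\text{that is,}\qquad S_i(x)\to\int_0^1m(y)\frac{S_i(x\vee y)}{S_i(y)}dy. \tag{2}$$

Here $\vee$ and $\wedge$ denote maximum and minimum. These are Eqs. (2) and (3) of [7].

A small example shows what is missing. Take three variables $X_1,X_2,X_3$, suppose that $X_1$ is selected, and add a fresh variable $X_4$. The probability that $X_4$ is selected next is the mean of the middle one of three uniform numbers, namely $1/2$. Equations (1) and (2) give $17/35$.

Suppose now that the second step selects $X_2$. We then know that $X_1<X_2<X_3$ and $X_2<X_4$, which is symmetric in $X_3$ and $X_4$. These two variables have different ages but the same probability of growing. *The selection of an old variable erases the age differences among the younger ones.*

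This observation leads to the exact transformation. Let $y_s$ be the value selected at step $s$, and let $\beta_s$ be the step at which that variable was born. Up to ties, a given history $H_t$ occurs if and only if

$$y_s>y_r\quad(\beta_s\le r<s\le t),\qquad x_i>y_r\quad\text{whenever an unselected }i\text{ competed at step }r\le t. \tag{3}$$

We cut the steps $1,\dots,t$ into consecutive *blocks* $j=1,\dots,J$, oldest first, by the following rule. If step $t+1$ selects a fresh variable, it forms a new block by itself. If it selects a variable born in block $j$, then the blocks $j,\dots,J$ and the step $t+1$ merge into one block. Thus $t_0$ remains the end of a block as long as each step $t_0+s$ selects an age smaller than $s$. This is the age criterion used in [7] to detect avalanches numerically.

Let $h_s$ be the length of the block created at step $s$. At time $t$, let $\ell_j$ be the length of block $j$, and let $n_j$ be the number of survivors born in it. Define polynomials by $G_0=1$ and

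$$G_j(u)=u^{\ell_j}(1-u)^{n_j}G_{j-1}(u)+\ell_j\int_u^1z^{\ell_j-1}(1-z)^{n_j}G_{j-1}(z)\,dz. \tag{4}$$

Let $\nu$ be the number of fresh variables at step $t+1$, and put $L_j=\ell_j+\dots+\ell_J$ and $N_j=n_j+\dots+n_J+\nu$. *The probability of the history is*

$$P(H_t)=\frac{G_J(0)}{h_1h_2\cdots h_t}, \tag{5}$$

*and a given active variable born in block $j$ is selected at step $t+1$ with conditional probability*

$$\mu_j=\frac1{G_J(0)}\int_0^1y^{L_j}(1-y)^{N_j-1}G_{j-1}(y)\,dy. \tag{6}$$

*For a fresh variable one takes $j=J+1$, with $L_{J+1}=0$ and $N_{J+1}=\nu$.*

To prove this, we note that the first set of inequalities in (3) says that each $y_s$ is the largest value in the block created at step $s$. This follows by induction. The interval $[\beta_s,s-1]$ is covered by the blocks merged at step $s$ and contains the last step of each, and these last steps carry the maxima of their blocks.

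Now fix the value $z$ at the last step of a block of length $\ell$. The allowed values at its other steps have volume $\ell z^{\ell-1}/\prod h_s$, with the product taken over the block. Indeed, those steps form smaller blocks, and by induction a block of length $\ell'$ with all values below $z$ has volume $z^{\ell'}/\prod h_s$. This is the integral form of the hook length formula for trees [14].

Let $z_j$ be the value at the last step of block $j$. By the same covering argument, a survivor born in block $j$ is constrained only to exceed the threshold $T_j=\max(z_j,\dots,z_J)$. Given the selected values, the survivors are therefore independent and uniform on their intervals $[T_j,1]$, and

$$P(H_t,dz)=\frac1{h_1\cdots h_t}\prod_{j=1}^J\ell_j\,z_j^{\ell_j-1}(1-T_j)^{n_j}\,dz_j. \tag{7}$$

Integrating successively over $z_1,z_2,\dots$ gives the recursion

$$G_j(u)=\int_0^1\ell_j\,z^{\ell_j-1}(1-u\vee z)^{n_j}\,G_{j-1}(u\vee z)\,dz,$$

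where $u$ stands for the maximum of the later $z$'s. This is (4), and $u=0$ gives (5).

If step $t+1$ selects a variable of block $j$, the first $j-1$ blocks are unchanged. The new last block has length $h_{t+1}=L_j+1$ and $N_j-1$ survivors. The ratio $P(H_{t+1})/P(H_t)$ is then (6), which completes the proof.

The list $(\ell_j,n_j)$ thus holds all the memory of the disorder, and each step requires only one new polynomial. By (4), $G_j(u)>u^{\ell_j}(1-u)^{n_j}G_{j-1}(u)$ for $u<1$, so $\mu_j$ increases strictly with $j$. The exact growth probability is a decreasing staircase in the age, constant on each block.

We turn to self-organization. In [6,7] it is derived from an approximate equation for the histogram of the active variables, averaged over realizations. Equation (7) allows us to treat each history separately.

Let $B_r$ be the number of variables that have competed up to step $r$, and put $B=B_t$. Let $r_j$ be the last step of block $j$, with $r_0=B_0=0$. Each step of a block selects a variable born in that block, so

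$$w_j\equiv B_{r_j}-B_{r_{j-1}}=\ell_j+n_j.$$

Draw the least concave majorant of the points $(B_{r_j},r_j)$, $0\le j\le J$, and let $\sigma_j\in(0,1]$ be its slope over the $j$-th interval. *For every history,*

$$E\Big[\sum_jw_j(T_j-\sigma_j)^2\,\Big|\,H_t\Big]\le5\sqrt{B\ln(B+1)}. \tag{8}$$

Since $\sum_jw_j=B$, the thresholds are determined by the history up to an error that vanishes in mean square.

For the proof, put $F(v)=\prod_jv_j^{\ell_j}(1-v_j)^{n_j}$. We first recall a standard inequality from isotonic regression [15]. For non-increasing $v\in(0,1)^J$,

$$F(v)\le F(\sigma)\exp\Big[-2\sum_jw_j(v_j-\sigma_j)^2\Big]. \tag{9}$$

To check it, set $d_j=\ell_j-w_j\sigma_j$ and write

$$\ln F(v)=\sum_jw_j\big[\sigma_j\ln v_j+(1-\sigma_j)\ln(1-v_j)\big]+\sum_jd_j\ln\frac{v_j}{1-v_j}.$$

The partial sums of the $d_j$ are non-positive, and they vanish at the vertices of the majorant, including $j=J$. Summation by parts shows that the second sum is non-positive. The first sum, evaluated at $v=\sigma$ with $0\ln0=0$, equals $\ln F(\sigma)$. Pinsker's inequality now gives (9).

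Restricting (7) to $z_j\le\sigma_j$ for all $j$ gives $P(H_t)\prod h_s\ge F(\sigma)$. Next fix an integer $K\ge1$ and round the thresholds to $\hat T_j=\lceil KT_j\rceil/(K+1)$. Then

$$|\hat T_j-T_j|\le1/K,\qquad z_j\le T_j\le(1+1/K)\hat T_j,\qquad1-T_j\le(1+1/K)(1-\hat T_j).$$

Equation (7) therefore gives $P(H_t,\hat T=v)\prod h_s\le e^{B/K}F(v)$. The sequence $\hat T$ is non-increasing and takes values in a set of size $K$, so there are at most $(B+1)^K$ possibilities for it. Using (9),

$$E\Big[e^{2\sum_jw_j(\hat T_j-\sigma_j)^2}\,\Big|\,H_t\Big]\le(B+1)^Ke^{B/K}.$$

By Jensen's inequality and the rounding error, the left side of (8) is at most $K\ln(B+1)+3B/K$. The choice $K=\lceil\sqrt{B/\ln(B+1)}\,\rceil$ proves (8).

Consider now any infinite history with $B_t/t\to1/p$, where $0<p<1$. The majorant lies within $o(B)$ of a line of slope $p$. Being concave, it has slope $p+o(1)$ outside end intervals of length $o(B)$. By (8), the mean of $|T_j-p|$ over the survivors tends to zero in conditional expectation. The uniform densities on $[T,1]$ and $[p,1]$ differ in $L^1$ by at most $2|T-p|/(1-p)$. Hence the mean density $\Phi_t$ of the survivors, given $H_t$, satisfies

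$$\Phi_t(x)\to\frac{\theta(x-p)}{1-p}\qquad\text{in }L^1. \tag{10}$$

For bond IP on the square lattice, Chayes, Chayes and Newman [16] proved that $B_t/t\to1/p_c=2$ almost surely, and their results contain the step profile for typical realizations. What (8) adds is that linear growth of the perimeter forces this profile along *every* such history, however unlikely.

The local growth rules are obtained by a change of initial condition. Suppose that at some time all survivors are known to exceed $p$, as happens after an initiator of value $p$ has grown. The *avalanche* is the following run of steps with selected values below $p$. Restart the clock and count only the variables born from then on.

The old variables take no part in the avalanche, and the only new constraint in (7) is $T_1<p$. Therefore *Eqs. (4)–(6) hold inside the avalanche with $G_0(u)=\theta(p-u)$.* The probability missing from (6) is the probability that the avalanche stops.

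If the avalanche stops after $t$ steps, the $n$ variables born in it and left unselected all exceed $p$. Their other constraints then hold automatically. Integrating each $z_j$ over $[0,p]$ gives

$$P(\text{the avalanche is exactly }e_1,\dots,e_t)=\frac{p^t(1-p)^n}{h_1\cdots h_t}. \tag{11}$$

In IP the numerator is the percolation probability of the invaded set. Given this set, the order of invasion has probability $1/(h_1\cdots h_t)$, independently of $p$.

We can now compare the two theories. One might hope that the correlations become irrelevant when the perimeter is large, but this is false. Let $P$ be the law of bond IP on $\mathbb Z^d$, $d\ge2$, started from the origin. Let $Q$ be the law generated by (1) and (2). Write $\mu_i$ and $q_i$ for the two growth probabilities of bond $i$, evaluated on the same history.

*There is $c=c(d)>0$ such that, $P$-almost surely for all large $t$, at least $ct$ of the first $t$ steps have $\sum_i|\mu_i-q_i|\ge c$, and*

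$$Q(H_t)\le e^{-ct}P(H_t). \tag{12}$$

*In particular, the two processes are mutually singular.*

The proof embeds our example in the lattice. Call a *motif* three consecutive steps of the following kind. Three variables $X_1,X_2,X_3$ are born at the first step, and $X_1$ is selected. A variable $X_4$ is born at the second step, and $X_2$ is selected. The third step selects $X_4$. Any other variables may be present. At the third step $X_3$ and $X_4$ belong to the same block, so $\mu_3=\mu_4$. We show that RTS breaks this symmetry, and then that motifs are frequent.

Let $q_1,q_2,q_4$ be the RTS probabilities of the three steps, and let $q_3$ be that of $X_3$ at the third step. We claim that, whatever the densities of the other variables,

$$q_1,q_2,q_4\ge\eta>0\quad\Longrightarrow\quad q_4-q_3\ge\eta^9/6144. \tag{13}$$

Put $\varepsilon=\eta^2/4$, and let $m_1,m_2$ be the functions $m$ at the first two steps. Since $X_1$ is fresh, $m_1$ is non-increasing and at most $1/\eta$. Thus $M(x)=\int_0^xm_1$ satisfies $x\le M(x)\le x/\eta$. After the first step, $X_2$ and $X_3$ have a common density $g(x)\ge M(x)\ge x$, with tail

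$$S(x)=(1-x)\psi(x),\qquad\psi(x)=\int_0^1\frac{m_1(y)}{1-x\wedge y}dy.$$

Here $\psi(0)=1$ and $\psi'=(1-M)/(1-x)^2\ge0$. In particular $\psi'\ge1/2$ on $[0,\varepsilon]$, and $\int_0^\varepsilon g=1-S(\varepsilon)\le\varepsilon$.

At the second step $m_2=gR/q_2$, where $R$ is the product of the other tails. This function is non-increasing, and $R(y)\le1-y$ because $X_4$ is fresh. From $q_2=\int gR\le\varepsilon+R(\varepsilon)$ we get $R(\varepsilon)\ge q_2/2$. Hence $m_2(y)\ge y/2$ on $[0,\varepsilon]$. After this step, (2) gives $p_4\le1/\eta$ and

$$\Delta(x)\equiv S_3(x)-S_4(x)=(1-x)\int_0^xm_2(y)\frac{\psi(x)-\psi(y)}{S(y)}dy\ge0.$$

For $\varepsilon\le x\le1-\varepsilon$ it follows that

$$\Delta(x)\ge\varepsilon\int_0^\varepsilon\frac y2\cdot\frac{\varepsilon-y}2\,dy=\frac{\varepsilon^4}{24}.$$

At the third step, let $V$ be the product of the tails of all active variables except $X_3$ and $X_4$. We have

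$$q_4-q_3=\int_0^1V(p_4S_3-p_3S_4)\,dx=\int_0^1V\big[2p_4\Delta+(S_4\Delta)'\big]dx.$$

The last term contributes a non-negative amount, by integration by parts, since $V$ is non-increasing and $\Delta(0)=\Delta(1)=0$. Also $\int_\varepsilon^{1-\varepsilon}Vp_4\ge q_4-2\varepsilon/\eta\ge\eta/2$. So $q_4-q_3\ge\eta\varepsilon^4/24$, which is (13).

To count motifs, partition the sites into cubes of side 5. At most $D=2d\,5^d$ bonds touch a cube, so $t$ steps visit at least $t/D$ cubes. Call step $s$ an *entry* if step $s-1$ brought the cluster into a new cube. Put $\delta=1/(4dD)$, and call the entry *clean* if all survivors of step $s-1$ exceed $\delta$.

An entry that is not clean selects a value at most $\delta$. The variables listed in order of birth are independent and uniform, and at most $2dt$ are born by step $t$. By the law of large numbers, at most $t/(2D)+o(t)$ of the first $t$ steps select such a value. Almost surely, there are therefore at least $t/(2D)-o(t)$ clean entries by time $t$.

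At a clean entry, join the entry site to the centre $o$ of the cube by a shortest path, which has at most $2d$ bonds. Choose three bonds $X_1,X_2,X_3$ at $o$ that are not on the path. Let $X_4$ continue $X_1$ in a straight line away from $o$. All these bonds lie in the cube and have not yet competed.

Require that the path bonds are below $\delta$ and that $X_1<X_2<X_4<\delta$. Require also that all other bonds which touch the cube and have not yet competed exceed $\delta$. Given all previously seen values, this event has probability at least $\pi_0=\delta^{2d+3}(1-\delta)^D/6$. On it, the invasion follows the path and then performs a motif.

Whether a motif begins within $2d$ steps of $s$ is decided by step $s+2d+2$. We apply the law of large numbers for bounded martingale differences to each residue class of $s$ modulo $2d+3$. A motif is counted by at most $2d+1$ entries. Hence, almost surely for large $t$, the first $t$ steps contain at least $c_0t$ motifs, with $c_0=\pi_0/[4D(2d+1)]$. Motifs are counted by their first step.

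Now take $\eta=c_0/(48d)$. Each step of a motif selects a variable of age at most 1, and there are at most $4d$ such variables at any time. The conditional probability of selecting one of them with $\mu_i<2\eta$ is at most $8d\eta$. By the same law of large numbers, at most $8d\eta t+o(t)$ steps do so. A step belongs to at most three motifs, so at least $c_0t/2-o(t)$ motifs have all three exact probabilities at least $2\eta$.

In each of these motifs, either one of $q_1,q_2,q_4$ is below $\eta$, or (13) applies while $\mu_3=\mu_4$. In both cases one of the three steps has $\sum_i|\mu_i-q_i|\ge\kappa\equiv\eta^9/6144$. This gives at least $c_0t/6-o(t)$ such steps, and proves the first assertion.

For the second we use the usual Hellinger argument. At step $s$ put $\rho_s=\sum_i\sqrt{\mu_iq_i}\le1$. The Cauchy–Schwarz inequality gives $\rho_s^2\le1-\kappa^2/4$ at the steps just found. The quantity

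$$\sqrt{Q(H_t)/P(H_t)}\Big/\prod_{s\le t}\rho_s$$

is a non-negative $P$-martingale, so it is almost surely bounded. This proves (12).

We finally allow variables to be discarded. The class then includes IP with trapping, the Sneppen interface, and the Bak–Sneppen model on any finite graph. The inequalities (3) still characterize the history. Let $U$ be the set of variables that have competed without being selected. Each $i\in U$ competed during an *interval* $I_i\subseteq[1,t]$, and this is the only structure we need.

Give each variable that has competed a bounded test function $f_i$, and put $\varphi_i(y)=\int_y^1f_i$. For an interval of steps $[a,b]$ define

$$Z_{a,b}(u)=\int_{[0,u]^{b-a+1}}\chi_{a,b}\prod_{s=a}^bf_{e_s}(y_s)\,dy_s\prod_{i\in U:\,I_i\subseteq[a,b]}\varphi_i\Big(\max_{r\in I_i}y_r\Big). \tag{14}$$

Here $\chi_{a,b}$ imposes those inequalities $y_s>y_r$ of (3) with both $r$ and $s$ in $[a,b]$. We set $Z=1$ for an empty interval. Integrating over the variables of $U$ in (3) gives

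$$E\Big[\mathbf 1_{H_t}\prod_if_i(x_i)\Big]=Z_{1,t}(1). \tag{15}$$

Let $\mathcal R_{a,b}$ be the set of $k\in[a,b]$ such that $\beta_s>k$ for all $s$ with $k<s\le b$. *Then*

$$Z_{a,b}(u)=\sum_{k\in\mathcal R_{a,b}}\int_0^uf_{e_k}(y)\,Z_{a,k-1}(y)\,Z_{k+1,b}(y)\prod_{i\in U:\,k\in I_i\subseteq[a,b]}\varphi_i(y)\,dy. \tag{16}$$

*With all $f_i=1$, this recursion computes $P(H_t)$ in $O(t^3B^2)$ arithmetic operations on rational numbers of $O(B\ln B)$ bits, where $B=t+|U|$.*

To prove (16) we split (14) according to the position $k$ and the value $y$ of the largest $y_s$. This is the familiar decomposition behind Cartesian trees [17]. If $k\notin\mathcal R_{a,b}$, some later value is required to exceed $y_k$, so the contribution vanishes. If $k\in\mathcal R_{a,b}$, no inequality links a step after $k$ to a step at or before $k$. The inequalities with $s=k$ hold automatically. Each interval $I_i$ either contains $k$, and contributes $\varphi_i(y)$, or lies on one side of $k$. The two sides therefore factorize, which gives (16).

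For the cost, take $f_i=1$. Each $Z_{a,b}(u)$, and each term of (16), is the probability that $n\le B$ uniform variables have one of a given set of relative orders and that specified ones lie below $u$. Each order has probability $1/n!$. Given the order, the second condition has probability $\sum_{r\ge r_0}\binom nru^r(1-u)^{n-r}$ for some $r_0$. After multiplication by $n!$, we thus have a polynomial of degree at most $n$ with integer coefficients bounded by $n!\,3^n$. There are $O(t^3)$ terms, and each takes $O(B^2)$ operations. This proves the bound.

The exact growth probabilities are the ratios $P(H_{t+1})/P(H_t)$. Mixed moments of the quenched variables follow from (15) with $f_i(x)=x^{k_i}$. Such a factor amounts to $k_i$ extra variables constrained to lie below $x_i$, so the same bound holds with $B$ replaced by $B+\sum k_i$. The conditional density of a single variable is a mixture of order-statistic densities, hence a polynomial of degree less than $B$. It is determined by its first $B$ moments and is also computable in polynomial time.

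As an illustration, let $n$ variables compete at the first step, let $r$ of them survive, and let $\nu$ be added. For a given fresh variable at the second step, (16) and the RTS equations give respectively

$$\mu=\frac{n+\nu+r}{(n+\nu)(\nu+r)},\qquad q=\int_0^1w^{\nu-1}\Big(\frac{nw-w^n}{n-1}\Big)^rdw. \tag{17}$$

Some values are listed in Table I.

The assumption that variables never return cannot be dropped. *If a variable may leave the competition and re-enter it once, computing $P(H_t)$ from the list of active sets is #P-hard.* To see this, take a graph with vertices $1,\dots,t$ and $\mathcal E$ edges, and attach a variable to each vertex and each edge. At step $s$, activate only the variable of vertex $s$ and those of the edges at $s$. Each edge variable competes exactly twice.

The vertex variable wins at every step precisely when each edge exceeds both of its ends. Multiplied by $(t+\mathcal E)!$, the probability of this history is the number of linear extensions of the incidence poset of the graph. Dittmer and Pak [18] proved that computing this number is #P-complete.

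We have not computed critical exponents, and (12) does not show that the estimates of [7] are wrong. The polynomial bound applies to one history at a time, not to the sum over all histories. The weights entering such sums, in IP, the Bak–Sneppen model and the other models above, can now be taken from Eqs. (5), (11) and (16) without any factorization assumption.

**References**

[1] D. Wilkinson and J. F. Willemsen, J. Phys. A **16**, 3365 (1983).

[2] K. Sneppen, Phys. Rev. Lett. **69**, 3539 (1992).

[3] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[4] M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).

[5] L. Pietronero and W. R. Schneider, Physica A **170**, 81 (1990).

[6] M. Marsili, J. Stat. Phys. **77**, 733 (1994).

[7] A. Gabrielli, R. Cafiero, M. Marsili and L. Pietronero, arXiv:cond-mat/9702176.

[8] M. Felici, G. Caldarelli, A. Gabrielli and L. Pietronero, arXiv:cond-mat/0101039.

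[9] A. Gabrielli, M. Marsili, R. Cafiero and L. Pietronero, J. Stat. Phys. **84**, 889 (1996).

[10] D. Balboni, arXiv:cond-mat/9807163.

[11] J. de Boer, B. Derrida, H. Flyvbjerg, A. D. Jackson and T. Wettig, Phys. Rev. Lett. **73**, 906 (1994).

[12] A. Gabrielli and G. Caldarelli, Phys. Rev. Lett. **98**, 208701 (2007).

[13] R. Meester and D. Znamenski, Commun. Math. Phys. **246**, 63 (2004).

[14] D. E. Knuth, *The Art of Computer Programming*, Vol. 3 (Addison-Wesley, 1973), Sec. 5.1.4.

[15] R. E. Barlow, D. J. Bartholomew, J. M. Bremner and H. D. Brunk, *Statistical Inference under Order Restrictions* (Wiley, 1972).

[16] J. T. Chayes, L. Chayes and C. M. Newman, Commun. Math. Phys. **101**, 383 (1985).

[17] J. Vuillemin, Commun. ACM **23**, 229 (1980).

[18] S. Dittmer and I. Pak, arXiv:1802.06312, Theorem 1.2.

**TABLE I.** Probability that a given fresh variable is selected at the second step, from Eq. (17).

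| Model | $(n,r,\nu)$ | Exact | RTS |
|---|---|---|---|
| Example in the text | $(3,2,1)$ | $1/2$ | $17/35$ |
| Bond IP on $\mathbb Z^2$ | $(4,3,3)$ | $5/21$ | $94/405$ |
| Bak–Sneppen, ring of 5 sites | $(5,2,3)$ | $1/4$ | $29/117$ |
| Bak–Sneppen, ring of $L\to\infty$ sites | $(L,L-3,3)$ | $\sim2/L$ | $\sim(e-1)/L$ |
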